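\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\ten}{\overline{\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Khintchine inequalities on symmetric spaces]{An elementary proof of the
Khintchine inequalities on noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E(M)$ be the noncommutative space associated with a symmetric function
space $E$ and a semifinite von Neumann algebra $M$. Le Merdy and Sukochev
bounded the norm of a Rademacher sum $\sum_k\varepsilon_k\otimes x_k$ in
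$E(L^\infty(\Omega)\ten M)$ from below and from above by row and column norms
of its coefficients. We give a short direct proof of both bounds. The
coefficients are split by a triangular truncation, along projections obtained
by repeatedly cutting off the top of the spectrum of the square function. The
proof uses no duality, no interpolation and no previously known Khintchine
inequality. Its lower bound also applies to $L^p$ for $0<p<1$.
\end{abstract}

\maketitle

\noindent{\it Mathematics Subject Classification: 46L52, 46E30, 60E15}

\section{Introduction}

Our aim is to give an elementary proof of the Khintchine inequalities of Le
Merdy and Sukochev \cite[Thm. 1.1]{LMS}. In what follows, $E$ is a symmetric
Banach function space on $(0,\infty)$, with Boyd indices $p_E\leq q_E$, and $M$
is a von Neumann algebra with a normal semifinite faithful trace $\tau$. We
write $\widetilde M$ for the algebra of $\tau$-measurable operators and
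$\mu(x)$ for the singular value function of $x\in\widetilde M$. The operators
$x$ with $\mu(x)\in E$ form a Banach space $E(M)$, for the norm
$\norm{x}_E=\norm{\mu(x)}_E$ (see \cite{KS}).

Let $(\varepsilon_k)_{k\geq1}$ be a Rademacher sequence on a probability space
$\Omega$. Given $x_1,\ldots,x_n\in E(M)$, the norm
$\norm{\sum_k\varepsilon_k\otimes x_k}_E$ is computed in
$E(L^\infty(\Omega)\ten M)$, with respect to the product trace. It is to be
compared with quantities built from
$$
\norm{(x_k)_k}_c=\Bignorm{\Bigl(\sum_k x_k^*x_k\Bigr)^{\frac12}}_E
\qquad\hbox{and}\qquad
\norm{(x_k)_k}_r=\norm{(x_k^*)_k}_c .
$$
These are the maximum $\norm{(x_k)_k}_{\max}$ of the two norms, and
$$
\norm{(x_k)_k}_{\inf}=\inf\bigl\{\norm{(y_k)_k}_c+\norm{(z_k)_k}_r\,:\,
y_k,z_k\in E(M),\ x_k=y_k+z_k\bigr\}.
$$
For $E=L^p$ with $1\leq p<\infty$, Lust-Piquard \cite{LP} and Lust-Piquard and
Pisier \cite{LPP} showed that the norm of the Rademacher sum is equivalent to
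$\norm{(x_k)_k}_{\inf}$ when $p\leq2$, and to $\norm{(x_k)_k}_{\max}$ when
$p\geq2$. For general spaces we prove the following. The symbol $\lesssim$
denotes an inequality up to a constant depending only on $E$.

\begin{theorem}\label{Main}
Let $E$ be a symmetric Banach function space on $(0,\infty)$, and let
$(x_k)_k$ be a finite family of $E(M)$.
\begin{itemize}
\item[(1)] We have
$$
\norm{(x_k)_k}_{\inf}\,\lesssim\,\Bignorm{\sum_k\varepsilon_k\otimes x_k}_E .
$$
\item[(2)] If $q_E<\infty$, then
$$
\Bignorm{\sum_k\varepsilon_k\otimes x_k}_E\,\lesssim\,\norm{(x_k)_k}_{\max}.
$$
\end{itemize}
\end{theorem}

This contains \cite[Thm. 1.1]{LMS}. There $E$ is separable or the dual of a
separable symmetric space, and it is further assumed that $q_E<\infty$ in (1)
and that $p_E>1$ in (2). These two index conditions were removed in later work,
described below. Our contribution is the proof.

In \cite{LMS}, part (1) comes from a Paley inequality, which rests on
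factorization in noncommutative Hardy spaces, on the UMD property and on
interpolation. Part (2) then follows by duality and $K$-convexity. Dirksen, de
Pagter, Potapov and Sukochev \cite{DPPS} obtained (2) without the condition
$p_E>1$. The shortest earlier proofs that we know are the following. Dirksen
and Ricard \cite{DR} bound sums of free variables by cutting with spectral
projections of the square functions. They pass to Rademacher sums, and hence to
(2), by means of the Khintchine inequalities on $L^q$ and interpolation.
Cadilhac \cite{C} proves (1) for interpolation spaces between $L^p$ and
$L^\infty$. He starts from the lower Khintchine inequality on $L^p$ and
estimates the $K$-functionals of a nearly optimal decomposition; see also
\cite{CR}. For $p=1$ that starting point has a short proof by duality and
iterated truncation, due to Haagerup and Musat \cite{HM}. Thus each of these
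routes first establishes an inequality on $L^p$ and then transfers it to $E$.

We dispense with both stages and compare distribution functions directly. Let
the $x_k$ be selfadjoint, with square function bounded by $\sigma$. By a fourth
moment estimate, the part of its spectrum lying above $\sigma/2$ is controlled
by the distribution of the Rademacher sum. We cut that part out of the $x_k$,
on both sides, recompute the square function, and repeat with $\sigma/2$. Since
compression can only decrease the distribution function of the Rademacher sum,
the original sum controls every step. A triangular truncation along the
resulting projections gives the decomposition required in (1). The same
truncation, along the spectral projections of the square function, gives (2).
The constants obtained in this way are far from optimal.

Several ingredients are borrowed. The recursion is modelled on Cuculescu's
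projections \cite{Cu}. Intersecting such projections over dyadic levels and
then truncating triangularly is Randrianantoanina's method for martingales
\cite{R}. The cutting in (2) follows \cite{DR}. Operator-valued fourth moments
are the key tool of \cite{HM}, and we use them in the manner of Paley and
Zygmund. The moment estimate of Lemma \ref{Moment} is of a known type (compare
\cite{B}), and we prove it by the usual splitting into creation and
annihilation parts. The step that we have not found in the literature is
Proposition \ref{Cut}.

Section 2 collects what we need about distribution functions. Theorem
\ref{Main} is proved in Section 3. In Section 4 we observe that the argument
also gives the lower estimates on $L^p$ for $p<1$ \cite{PR} and on
$L^{1,\infty}$ \cite{C}.

\section{Preliminaries and background}

We identify $x\in\widetilde M$ with $1\otimes x$, and we still write $\tau$ for
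the trace on $L^\infty(\Omega)\ten M$. Integration over $\Omega$ is a positive
trace preserving map $\Edb\colon L^\infty(\Omega)\ten M\to M$. A norm without a
subscript is an operator norm or a Hilbert space norm. Recall that
$\widetilde M$ is a complete topological $*$-algebra for convergence in
measure.

The distribution function of a measurable operator $a$ is
$$
d(a,\lambda)=\tau\bigl(\chi_{(\lambda,\infty)}(|a|)\bigr),\qquad\lambda\geq0.
$$
It tends to $0$ as $\lambda\to\infty$, and it is also the distribution function
of $\mu(a)$. We use the following standard facts (see \cite[Sects. 1, 2]{FK}):
\begin{gather}
d(a,\lambda)=\min\bigl\{\tau(1-e)\,:\,e\hbox{ a projection},\
\norm{ae}\leq\lambda\bigr\},\label{Min}\\
d(uav,\lambda)\leq d(a,\lambda)=d(a^*,\lambda)
\qquad\hbox{if }\norm{u},\norm{v}\leq1,\label{Comp}\\
d\Bigl(\sum_i a_i,\sum_i\lambda_i\Bigr)\leq\sum_i d(a_i,\lambda_i).\label{Sub}
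\end{gather}
In (\ref{Sub}) the sums may be infinite, provided that $\sum_ia_i$ converges in
measure and $\sum_i\lambda_i<\infty$. Indeed, (\ref{Sub}) follows from
(\ref{Min}) and the inequality $\tau(1-\bigwedge_ie_i)\leq\sum_i\tau(1-e_i)$.

For $\kappa>0$, let $D_\kappa f(t)=f(t/\kappa)$. We have
$\norm{D_\kappa}_{E\to E}\leq\max(1,\kappa)$ and $E\subset L^1+L^\infty$ (see
\cite[II.4]{KPS}). By the definition of the upper Boyd index
\cite[Def. 2.b.1]{LT}, if $q_E<\infty$ then there are $C,\alpha>0$ such that
\begin{equation}\label{Boyd}
\norm{D_\kappa}_{E\to E}\leq C\kappa^{\alpha},\qquad 0<\kappa\leq1.
\end{equation}
The next lemma turns distribution inequalities into norm inequalities.

\begin{lemma}\label{Compare}
Let $a,b$ be measurable operators, possibly over different algebras, with
$\mu(b)\in E$. Let $(\kappa_r)_r$ be positive numbers, indexed by a subset of
$\Zdb$, such that $K=\sum_r2^{1-r}\norm{D_{\kappa_r}}_{E\to E}$ is finite. If
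$$
d(a,2^j)\leq\sum_r\kappa_r\,d(b,2^{j+r}),\qquad j\in\Zdb,
$$
then $\mu(a)\in E$ and $\norm{a}_E\leq K\norm{b}_E$.
\end{lemma}

\begin{proof}
Choose disjointly supported functions $h_r\geq 0$ on $(0,\infty)$, with $h_r$
equimeasurable with $2^{1-r}D_{\kappa_r}\mu(b)$. The series $h=\sum_rh_r$
converges absolutely in $E$, and $\norm{h}_E\leq K\norm{b}_E$. For
$2^j\leq\lambda<2^{j+1}$ we have
$$
d(a,\lambda)\leq d(a,2^j)\leq\sum_r\kappa_r\,d(b,2^{r-1}\lambda)=d(h,\lambda).
$$
Hence $\mu(a)\leq\mu(h)$.
\end{proof}

\section{Proof of the main result}

We begin with bounded coefficients. In the next two lemmas,
$a_1,\ldots,a_n\in M$ are selfadjoint, and
$$
s=\Bigl(\sum_ka_k^2\Bigr)^{\frac12}\leq1,\qquad
A=\sum_k\varepsilon_k\otimes a_k .
$$
Note that $\Edb(A^2)=s^2$. For an integer $m\geq1$ we set $K_m=4^m\,m!$.

\begin{lemma}\label{Moment}
For every $m\geq1$, we have $\Edb(A^{2m})\leq K_m$ in $M$.
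\end{lemma}

\begin{proof}
Let $M$ act on $H$. For $I\subset\{1,\ldots,n\}$ put
$\varepsilon_I=\prod_{k\in I}\varepsilon_k$. Let $H_l\subset L^2(\Omega;H)$ be
the space of all sums $F=\sum_{|I|\leq l}\varepsilon_I\otimes\xi_I$ with
$\xi_I\in H$. On $H_n$ we have $A=B+B^*$, where
$$
B(\varepsilon_I\otimes\xi)=\sum_{k\in I}\varepsilon_{I\setminus\{k\}}\otimes a_k\xi,
\qquad
B^*(\varepsilon_I\otimes\xi)=\sum_{k\notin I}\varepsilon_{I\cup\{k\}}\otimes a_k\xi .
$$
The row $(a_1,\ldots,a_n)\colon H^n\to H$ is a contraction. So for $F\in H_l$,
$$
\norm{BF}^2=\sum_J\Bignorm{\sum_{k\notin J}a_k\xi_{J\cup\{k\}}}^2
\leq\sum_J\sum_{k\notin J}\norm{\xi_{J\cup\{k\}}}^2
=\sum_I|I|\,\norm{\xi_I}^2\leq l\,\norm{F}^2 .
$$
Thus $B\colon H_l\to H_{l-1}$ and its adjoint $B^*\colon H_{l-1}\to H_l$ have
norm at most $\sqrt l$, and $A\colon H_{l-1}\to H_l$ has norm at most
$2\sqrt l$. For $\xi\in H$ we conclude that
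$\langle\Edb(A^{2m})\xi,\xi\rangle=\norm{A^m(1\otimes\xi)}^2\leq K_m\norm{\xi}^2$.
\end{proof}

\begin{lemma}\label{Tail}\
\begin{itemize}
\item[(1)] We have $d(s,\frac12)\leq2^{10}\,d(A,\frac14)$.
\item[(2)] For any projection $p\in M$, $t>0$ and $m\geq1$, we have
$d(Ap,t)\leq K_mt^{-2m}\tau(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For real $t$ we have $t^2\leq t^4/512+128$, and therefore
$$
t^2\leq\frac1{16}+\frac{t^4}{512}+128\,\chi_{(\frac14,\infty)}(|t|).
$$
Substitute $A$ for $t$ and apply $\Edb$. Since $K_2=32$, this gives
$s^2\leq\frac18+128\,\Edb(g)$, where $g=\chi_{(\frac14,\infty)}(|A|)$.
Compressing by $p=\chi_{(\frac12,\infty)}(s)$, we get
$\frac14p\leq\frac18p+128\,p\,\Edb(g)p$. Hence $p\leq2^{10}p\,\Edb(g)p$, and so
$\tau(p)\leq2^{10}\tau(g)$.

(2) Let $g=\chi_{(t,\infty)}(|Ap|)$. Then $g\leq p$ and $t^2g\leq gA^2g$. We may
assume that $\tau(p)<\infty$ and $g\neq0$. Jensen's inequality for the state
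$\varphi=\tau(g\,\cdot\,g)/\tau(g)$ gives
$t^{2m}\leq\varphi(A^2)^m\leq\varphi(A^{2m})$. Thus
$$
t^{2m}\tau(g)\leq\tau(gA^{2m}g)\leq\tau(pA^{2m}p)
=\tau\bigl(p\,\Edb(A^{2m})p\bigr)\leq K_m\tau(p).\qedhere
$$
\end{proof}

In the next two propositions, $x_1,\ldots,x_n\in\widetilde M$ are selfadjoint
and $X=\sum_k\varepsilon_k\otimes x_k$. For a projection $e\in M$ we put
$$
S_e=\Bigl(\sum_k(ex_ke)^2\Bigr)^{\frac12},\qquad\hbox{and}\qquad
S=\Bigl(\sum_kx_k^2\Bigr)^{\frac12}.
$$
If $e\leq f$, then $ex_kex_ke\leq ex_kfx_ke$. Consequently,
\begin{equation}\label{Mono}
S_e^2\leq eS_f^2e\qquad\hbox{whenever }e\leq f.
\end{equation}
The following is the main step.

\begin{proposition}\label{Cut}
For every $j\in\Zdb$ there is a projection $f\in M$ such that
$$
S_f\leq2^j\qquad\hbox{and}\qquad
\tau(1-f)\leq2^{11}\sum_{i\geq j}d(X,2^{i-1}).
$$
\end{proposition}

\begin{proof}
Choose $l>j$ so large that $d(S,2^l)\leq d(X,2^{j-1})$. This is possible even
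if the right-hand side vanishes, for then $X$, the $x_k$ and $S$ are bounded.
We construct projections $g_l\geq g_{l-1}\geq\cdots\geq g_j$ with
$S_{g_i}\leq2^i$. Start with $g_l=\chi_{[0,2^l]}(S)$, which is suitable by
(\ref{Mono}). Given $g_i$, note that it dominates the support of $S_{g_i}$, and
set
$$
g_{i-1}=g_i-\chi_{(2^{i-1},\infty)}(S_{g_i}).
$$
Then $S_{g_{i-1}}\leq2^{i-1}$ by (\ref{Mono}). Lemma \ref{Tail} (1), applied to
$a_k=2^{-i}g_ix_kg_i$, and (\ref{Comp}) give
$$
\tau(g_i-g_{i-1})=d(S_{g_i},2^{i-1})\leq2^{10}\,d(g_iXg_i,2^{i-2})
\leq2^{10}\,d(X,2^{i-2}).
$$
Add these inequalities for $j<i\leq l$ to $\tau(1-g_l)\leq d(X,2^{j-1})$, and
take $f=g_j$.
\end{proof}

We now describe the triangular truncation, which serves for both estimates.

\begin{proposition}\label{Triangle}
Let $(e_j)_{j\in\Zdb}$ be an increasing sequence of projections of $M$ with
$S_{e_j}\leq2^j$. Assume that $\delta_j=\tau(1-e_j)$ tends to $0$ as
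$j\to+\infty$.
\begin{itemize}
\item[(1)] There are $y_k\in\widetilde M$ such that $x_k=y_k+y_k^*$ and such
that $T=(\sum_ky_k^*y_k)^{\frac12}$ satisfies $d(T,2^{j+1})\leq\delta_j$ for
all $j\in\Zdb$.
\item[(2)] For all $j\in\Zdb$ and $m\geq1$,
$$
d(X,2^{j+3})\leq4K_m\sum_{r\geq0}2^{-rm}\,\delta_{j-r-1}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Put $p_i=e_i-e_{i-1}$ and $w_i=\frac12(e_i+e_{i-1})$, and define
$$
y_k=\sum_{i\in\Zdb}w_ix_kp_i .
$$
We have $w_ix_kp_i=w_i(e_ix_ke_i)p_i$ and $S_{e_i}\leq2^i$. So the column
$(w_ix_kp_i)_k\colon H\to H^n$ has norm at most $2^i$, and the series converges
in norm at $-\infty$. It converges in measure at $+\infty$, because all the
terms with $i>j$ vanish on $e_j$. Moreover,
\begin{equation}\label{Head}
y_ke_j=\sum_{i\leq j}w_ix_kp_i .
\end{equation}
Expanding the products, we find
$$
w_ix_kp_i+p_ix_kw_i=e_ix_ke_i-e_{i-1}x_ke_{i-1}.
$$
In measure, $e_ix_ke_i$ tends to $x_k$ as $i\to+\infty$ and to $0$ as
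$i\to-\infty$. Summing over $i$ therefore gives $x_k=y_k+y_k^*$.

By (\ref{Head}), the column $(y_ke_j)_k$ has norm at most
$\sum_{i\leq j}2^i=2^{j+1}$. This means that $\norm{Te_j}\leq2^{j+1}$, and (1)
follows from (\ref{Min}).

For (2), let $Y=\sum_k\varepsilon_k\otimes y_k$. By (\ref{Head}),
$$
Y=Y(1-e_j)+\sum_{r\geq0}w_{j-r}Xp_{j-r}.
$$
We have $d(Y(1-e_j),0)\leq\delta_j\leq\delta_{j-1}$ by (\ref{Min}). Apply Lemma
\ref{Tail} (2) with $A=2^{r-j}e_{j-r}Xe_{j-r}$, $p=p_{j-r}$ and $t=2^{r/2}$.
Together with (\ref{Comp}), it yields
$$
d\bigl(w_{j-r}Xp_{j-r},\,2^{j-r/2}\bigr)\leq K_m2^{-rm}\tau(p_{j-r})
\leq K_m2^{-rm}\delta_{j-r-1}.
$$
Since $\sum_{r\geq0}2^{-r/2}<4$, we deduce from (\ref{Sub}) that
$d(Y,2^{j+2})\leq2K_m\sum_{r\geq0}2^{-rm}\delta_{j-r-1}$. Finally $X=Y+Y^*$, so
$d(X,2^{j+3})\leq2\,d(Y,2^{j+2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The three quantities in the theorem are norms in $(x_k)_k$, and they are
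unchanged when $(x_k)_k$ is replaced by $(x_k^*)_k$. Passing to real and
imaginary parts, at the cost of a factor $2$, we may assume that the $x_k$ are
selfadjoint. We keep the notation $X$, $S$ from above.

We start with (1). Let $f_j$ be the projection given by Proposition \ref{Cut}
at level $j$, and let $e_j=\bigwedge_{i\geq j}f_i$. This sequence is
increasing, $S_{e_j}\leq2^j$ by (\ref{Mono}), and
$$
\delta_j\leq\sum_{i\geq j}\tau(1-f_i)
\leq2^{11}\sum_{r\geq0}(r+1)\,d(X,2^{j+r-1}).
$$
As $\mu(X)\in L^1+L^\infty$, we have $d(X,\lambda)=O(1/\lambda)$ when
$\lambda\to\infty$, and hence $\delta_j\to0$. Proposition \ref{Triangle} (1)
provides a decomposition $x_k=y_k+y_k^*$ with
\begin{equation}\label{Dist}
d(T,2^j)\leq2^{11}\sum_{r\geq0}(r+1)\,d(X,2^{j+r-2}),\qquad j\in\Zdb.
\end{equation}
By Lemma \ref{Compare} and the bound $\norm{D_\kappa}_{E\to E}\leq\kappa$ for
$\kappa\geq1$, we get $T\in E(M)$ and
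$$
\norm{T}_E\leq2^{14}\sum_{r\geq0}(r+1)2^{-r}\,\norm{X}_E=2^{16}\norm{X}_E .
$$
Each $y_k$ lies in $E(M)$, since $y_k^*y_k\leq T^2$. As
$\norm{(y_k)_k}_c=\norm{(y_k^*)_k}_r=\norm{T}_E$, this proves (1).

For (2), take $e_j=\chi_{[0,2^j]}(S)$ instead. Then $S_{e_j}\leq2^j$ by
(\ref{Mono}), and $\delta_j=d(S,2^j)\to0$. Proposition \ref{Triangle} (2) reads
$$
d(X,2^j)\leq4K_m\sum_{r\geq0}2^{-rm}\,d(S,2^{j-r-4}),\qquad j\in\Zdb.
$$
Fix $m>1/\alpha$, with $\alpha$ as in (\ref{Boyd}). Then the series
$\sum_{r\geq0}2^{r+5}\norm{D_{4K_m2^{-rm}}}_{E\to E}$ converges, and Lemma
\ref{Compare} gives $\norm{X}_E\lesssim\norm{S}_E=\norm{(x_k)_k}_{\max}$.
\end{proof}

\section{Examples}

The assumption $q_E<\infty$ cannot be dropped from Theorem \ref{Main} (2). For
$E=L^\infty$ and $x_1=\cdots=x_n=1$, the two sides are $n$ and $\sqrt n$.

On the other hand, the decomposition constructed for (1) does not depend on
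$E$, and (\ref{Dist}) can be used outside the Banach range. We recover in this
way the inequality of Pisier and Ricard \cite{PR} for $0<p<1$, and its weak
type version due to Cadilhac \cite{C}.

\begin{corollary}
Theorem \ref{Main} (1) holds for $E=L^p$ and for $E=L^{p,\infty}$, whenever
$0<p<\infty$.
\end{corollary}

\begin{proof}
The reduction to selfadjoint $x_k$ needs only a quasi-triangle inequality. We
have $d(X,\lambda)=O(\lambda^{-p})$, so again $\delta_j\to0$ and (\ref{Dist})
holds. Up to constants depending on $p$, $\norm{a}_p^p$ is the sum, and
$\norm{a}_{p,\infty}^p$ is the supremum, of the numbers $2^{jp}d(a,2^j)$,
$j\in\Zdb$. Multiply (\ref{Dist}) by $2^{jp}$ and take the sum or the supremum
over $j$. Since $\sum_{r\geq0}(r+1)2^{-rp}<\infty$, we obtain
$\norm{T}_E\lesssim\norm{X}_E$.
\end{proof}

\end{document}
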